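\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{Serre's problem on global analytic polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely generated projective module over the ring of
power series with integer coefficients that converge absolutely on a closed
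polydisc is free, in any number of variables and for any polyradius.
More generally, projective modules on a polydisc are extended from the base
when the base is a ring of $S$-integers of a number field, a hybrid field, a
trivially normed Dedekind domain, a complete discrete valuation ring or a
complete valued field. It follows that vector bundles on closed Berkovich
polydiscs over $\Z$ are trivial, and that Harbater's rings of convergent
arithmetic power series are factorial in any number of variables. The
analogous statement for rings of integers of function fields is false.
\end{abstract}

\tableofcontents

\section*{Introduction}
In each kind of geometry, one needs to know the vector bundles on the spaces
that serve as local models. Serre \cite{Serre} asked whether they are trivial
on affine space, that is, whether finitely generated projective modules over
a polynomial ring are free. The answer is positive in the three classical
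settings:
\begin{enumerate}
\item for polynomials over a principal ideal domain, by Quillen \cite{Quillen}
and Suslin \cite{Suslin},
\item for holomorphic functions on a complex polydisc, by Grauert \cite{Grauert},
\item for Tate algebras over a non-archimedean field, by L\"utkebohmert \cite{Lut}.
\end{enumerate}
Berkovich's analytic geometry over $\Z$ \cite{Berkovich} brings these three
settings together. Its basic rings are
$$
\Z\{r^{-1}T\}=\Big\{\sum_{\alpha\in\N^n}a_\alpha T^\alpha\;\Big|\;
a_\alpha\in\Z,\ \sum_\alpha|a_\alpha|r^\alpha<\infty\Big\},
\qquad r\in\R_{>0}^n,
$$
and their overconvergent variants $\Z\{r^{-1}T\}^\dagger$. Serre's problem
then reads:
\begin{center}
are finitely generated projective $\Z\{r^{-1}T\}$-modules free?
\end{center}

If all $r_i\geq 1$, this ring is $\Z[T]$ and the question is the one answered
by Quillen and Suslin. If all $r_i<1$, one gets the convergent arithmetic
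power series. The closest earlier work is that of Harbater
\cite{Harbater1,Harbater2}, who studied them in one variable and proved in
particular that $\Z\{r^{-1}T\}^\dagger$ is then noetherian and factorial. We
claim nothing new over $\Z$ in one variable. In several variables,
Lemanissier and Poineau \cite{LP} proved that the ring is still noetherian.
They also proved Cartan's Theorems A and B for all closed polydiscs over
$\Z$. These theorems identify vector bundles with projective modules, but do
not say whether the modules are free. We know of no earlier answer for
$n\geq 2$ outside the polynomial case.

The classical proofs meet two obstacles. First, the homotopy
$T\mapsto\lambda T$ of complex analysis destroys the integrality of the
coefficients. Second, the algebraic and non-archimedean proofs use a change
of variables that makes some function monic, and a polydisc over $\Z$ has
too few automorphisms for this. One cannot even rescale it, since the units
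of $\Z$ have norm one. Nor is there a general principle that removes the
variables one at a time: bundles on a disc over a smooth affinoid space need
not come from the base (see \cite{KST}).

We solve the problem for every polyradius, and for the usual base rings of
global analytic geometry. Their norms are recalled in Section \ref{sec-rings}.

\begin{maintheorem}
Let $A$ be one of the following Banach rings:
\begin{enumerate}
\item a complete valued field or a complete discrete valuation ring,
\item the ring of integers or of $S$-integers of a number field, a hybrid
field, or a Dedekind domain with the trivial norm.
\end{enumerate}
For all $n$ and all $r\in\R_{>0}^n$, every finitely generated projective
module over $A\{r^{-1}T\}$ or $A\{r^{-1}T\}^\dagger$ is extended from $A$.
In particular, it is free if $A=\Z$.
\end{maintheorem}

The main case is the second one. For valued fields the statement is an
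ingredient of the proof. It is classical in the archimedean case, and in the
non-archimedean case it is a small complement to the results of L\"utkebohmert,
Kedlaya \cite{Kedlaya} and Wang \cite{Wang}.

Section \ref{sec-rings} contains the definitions and some standard
approximation lemmas. In Section \ref{sec-circle}, we show that two projective
modules over an arbitrary Banach ring are isomorphic as soon as they become so
on a circle over this ring. The coordinate of the circle is a unit of any
norm we like, and this removes the second obstacle. Section \ref{sec-local}
treats the local base rings and the non-archimedean part of the global
problem. In Section \ref{sec-global}, we remove the first obstacle by rounding
the coefficients of a trivialization at all places at once. Section
\ref{sec-applications} gives the applications, and ends with a counterexample
over a function field of genus one.

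Rings other than matrix rings are commutative with $1$, and projective
modules are always finitely generated. Fields count as Dedekind domains. A
module over an $A$-algebra $R$ is \emph{extended from $A$} if it is isomorphic
to $Q\otimes_AR$ for a projective $A$-module $Q$.

\section{Banach rings and polydiscs}
\label{sec-rings}

\subsection{Definitions and examples}
A Banach ring is a ring that is complete for a subadditive and
submultiplicative norm with $\|-a\|=\|a\|$ and $\|1\|\leq 1$. The norm of a
matrix is the largest sum of the norms of the entries of a row.

\begin{definition}
Let $A$ be a Banach ring and $r\in\R_{>0}^n$. We denote by $A\{r^{-1}T\}$ the
Banach ring of series $f=\sum a_\alpha T^\alpha$ in $A[[T_1,\dots,T_n]]$ with
$$\|f\|_r=\sum\|a_\alpha\|r^\alpha<\infty.$$
Radii equal to $1$ are omitted from the notation. We write $s>r$ if $s_i>r_i$
for all $i$, and put $A\{r^{-1}T\}^\dagger=\bigcup_{s>r}A\{s^{-1}T\}$.
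For $\rho>0$, we denote by $A\{t^{\pm1}\}_\rho$ the Banach ring of series
$\sum_{j\in\Z}a_jt^j$ with $\sum\|a_j\|\rho^j<\infty$.
\end{definition}

An idempotent matrix over $A\{r^{-1}T\}^\dagger$ has its entries in some
$A\{s^{-1}T\}$. The overconvergent half of the Main Theorem therefore follows
from the other half.

Complete valued fields and complete discrete valuation rings are normed by
their absolute value. The other base rings are all of the following kind.

\begin{definition}
\label{def-global}
A \emph{global base ring} is a Dedekind domain $A$ together with a finite,
possibly empty, set $\Sigma$ of absolute values $|.|_v$ of its fraction field,
with completions $K_v$, such that:
\begin{itemize}
\item[(G1)] there is a constant $C$ such that for every
$(x_v)\in\prod_{v\in\Sigma}K_v$ one can find $a\in A$ with
$|a-x_v|_v\leq C$ for all archimedean $v$ and $|a-x_v|_v\leq 1$ for all
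non-archimedean $v$;
\item[(G2)] every projective $A$-module is isomorphic to the image of an
idempotent matrix over $A$ that is \emph{integral}, meaning that its entries
satisfy $|.|_v\leq1$ for all non-archimedean $v\in\Sigma$.
\end{itemize}
Its norm is $\|a\|=\max(\{1\}\cup\{|a|_v\mid v\in\Sigma\})$ for $a\neq0$.
\end{definition}

This norm defines the discrete topology, so that $A$ is a Banach ring.

\begin{example}
Let $K$ be a number field, $A=\Oc_K$, and let $\Sigma$ consist of the usual
archimedean absolute values. The norm is $\max_v|a|_v$. Condition (G1) holds
because $\Oc_K$ is a lattice in $\prod K_v$, and (G2) is empty.

For the ring of $S$-integers, add to $\Sigma$ one absolute value for each
prime in the finite set $S$. The Chinese remainder theorem gives the
inequalities of (G1) at $S$, and adding an element of $\Oc_K$ then gives the
other ones. Condition (G2) holds because every ideal of $A$, hence every
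projective module, comes from $\Oc_K$.
\end{example}

\begin{example}
A hybrid field is a field $k$ normed by the maximum of an absolute value and
of the trivial one. It is a global base ring, since $k$ is dense in its
completion. A Dedekind domain with the trivial norm is a global base ring
with $\Sigma=\emptyset$.
\end{example}

\subsection{Approximation of idempotents and isomorphisms}
The next two lemmas are familiar for Banach algebras. We check that their
proofs need no denominators.

\begin{lemma}
\label{idempotents}
Let $R$ be a Banach ring and $e\in M_m(R)$ an idempotent.
\begin{enumerate}
\item Every idempotent close enough to $e$ is conjugate to $e$.
\item If $x\in M_m(R)$ and $y=x-x^2$ has norm $<1/4$, then
$$\tilde x=x+(2x-1)\sum_{k\geq1}\binom{2k-1}{k}y^k$$
is an idempotent. It is conjugate to $e$ if $x$ is close enough to $e$.
\item Every projective $A\{r^{-1}T\}$-module is extended from
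$A\{s^{-1}T\}$ for some $s>r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an idempotent $e'$, the matrix
$$u=e'e+(1-e')(1-e)=1+(e'-e)(2e-1)$$
satisfies $ue=e'u$, and it is invertible if $e'$ is close to $e$. This proves
the first point.

The series $c=\sum_{k\geq1}\binom{2k-1}{k}y^k$ converges because its
coefficients are at most $4^k$. As a formal series, $1+2c=(1-4y)^{-1/2}$,
which gives the identity $(1-4y)(c+c^2)=y$ in $\Z[[y]]$. Since
$(2x-1)^2=1-4y$, we get
$$\tilde x^2-\tilde x=-y+(1-4y)(c+c^2)=0.$$
Moreover $\tilde x$ tends to $e$ when $x$ does. This proves the second point.

For the third one, approximate an idempotent over $A\{r^{-1}T\}$ by a
polynomial matrix $x$. The inequality $\|x-x^2\|_r<1/4$ remains true for some
$s>r$, and then $\tilde x$ has its entries in $A\{s^{-1}T\}$.
\end{proof}

\begin{lemma}
\label{isomorphisms}
Let $R_0$ be a dense subring of a Banach ring $R$, and let $P,Q$ be projective
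$R_0$-modules that become isomorphic over $R$. For every $\varepsilon>0$,
there is $\delta\in R_0$ with $\|\delta-1\|<\varepsilon$ and
$P[1/\delta]\cong Q[1/\delta]$.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be the images of idempotent matrices $e$ and $f$ over $R_0$.
There are matrices $a=fae$ and $b=ebf$ over $R$ with $ba=e$ and $ab=f$.
Approximate them by matrices $a'=fa'e$ and $b'=eb'f$ over $R_0$, and put
$$\delta=\det(1-e+b'a')\det(1-f+a'b').$$
This element is as close to $1$ as we wish. Once it is inverted, $b'a'$ is an
automorphism of $P$ and $a'b'$ is an automorphism of $Q$, so that $a'$ is an
isomorphism.
\end{proof}

\subsection{Sums and maxima}
Over an ultrametric ring, series are usually normed by a maximum instead of a
sum. This makes no difference for our problem.

\begin{lemma}
\label{sum-max}
Let $A$ be an ultrametric Banach ring, and give positive radii to finitely
many variables, some of which may be inverted. Let $R_1\subset R_\infty$ be
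the completions of the corresponding ring of Laurent polynomials for the norms
$$\|f\|_1=\sum\|a_\alpha\|r^\alpha\quad\text{and}\quad
\|f\|_\infty=\max\|a_\alpha\|r^\alpha.$$
Two projective $R_1$-modules that become isomorphic over $R_\infty$ are
isomorphic.
\end{lemma}
\begin{proof}
By Lemma \ref{isomorphisms}, it is enough to show that $1-f$ is invertible in
$R_1$ when $f\in R_1$ and $\|f\|_\infty<1$. Write $f=p+q$, where $p$ is a
finite partial sum and $\|q\|_1<1-\|f\|_\infty$. The number of monomials of
$p^N$ is bounded by a polynomial $H(N)$, so that
$$\|p^N\|_1\leq H(N)\,\|p\|_\infty^N.$$
Taking $N$-th roots, we see that the spectral radius of $p$ in $R_1$ is at
most $\|f\|_\infty$. The spectral radius is subadditive, so that of $f$ is
less than $1$, and $\sum f^N$ converges in $R_1$.
\end{proof}

\section{Descent from a circle}
\label{sec-circle}
In this section $R$ is an arbitrary Banach ring and $\rho>0$. The morphism
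$R\to R\{t^{\pm1}\}_\rho$ has no retraction in general, but it still
distinguishes projective modules. We deduce this from the affine Horrocks
theorem of Quillen and Suslin, in the following form (see \cite{Quillen} and
\cite[Chap.~V, \S2]{Lam}).

\begin{theorem}[Horrocks, Quillen, Suslin]
\label{horrocks}
Let $E$ be a ring, $Q$ a projective $E$-module and $N$ a projective
$E[t]$-module. If $N[1/F]\cong Q[t][1/F]$ for a monic polynomial $F$, then
$N\cong Q[t]$.
\end{theorem}

\subsection{Factorization of Laurent polynomials}
We need the Wiener--Hopf factorization, which separates the zeros inside the
circle from those outside.

\begin{lemma}
\label{wiener-hopf}
Let $\delta\in R[t^{\pm1}]$ satisfy $\|\delta-1\|<1/3$ in
$R\{t^{\pm1}\}_\rho$. There are an integer $d\geq 1$ and $F,G\in R[t]$ such
that $t^d\delta=FG$, the polynomial $F$ is monic, $F(0)=0$, and
$FR[t]+GR[t]=R[t]$.
\end{lemma}
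\begin{proof}
Write $\delta=1-h$, and suppose that the exponents of $h$ lie in $[-l,l]$.
Let $\pi_+$ and $\pi_-$ be the projections on the series with exponents
$\geq0$ and $<0$. They do not increase the norm. By the contraction principle,
the equation $u=1+\pi_+(hu)$ has a solution with exponents $\geq 0$, and
$\|u\|<3/2$. Put
$$\delta_-=\delta u=1-\pi_-(hu).$$
Both $u-1$ and $\delta_--1$ have norm $<1/2$. Hence $G=u^{-1}$ has exponents
$\geq0$ and satisfies $\|G-1\|<1$, while $\delta_-^{-1}$ has exponents
$\leq0$. The formulas $\delta_-=\delta u$ and $G=\delta\delta_-^{-1}$ now show
that the exponents of $\delta_-$ lie in $[-l,0]$ and those of $G$ in $[0,l]$.
Put $d=l+1$ and $F=t^d\delta_-$. This polynomial is monic, $F(0)=0$ and
$FG=t^d\delta$.

Let $V$ be the module of polynomials of degree $<d+l$, with the norm of
$R\{t^{\pm1}\}_\rho$. Write $p\in V$ as $a+t^db$ with $\deg a<d$, and put
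$\Theta(p)=aG+bF\in V$. Since $\|p\|=\|a\|+\|t^db\|$, we have
$$\|\Theta(p)-p\|\leq\max(\|G-1\|,\|\delta_--1\|)\,\|p\|.$$
The constant is less than $1$ and $V$ is complete, so that $\Theta$ is
bijective. In particular $1$ is in its image.
\end{proof}

\begin{theorem}
\label{circle}
Two projective $R$-modules that become isomorphic over $R\{t^{\pm1}\}_\rho$
are isomorphic.
\end{theorem}
\begin{proof}
Call them $P$ and $Q$. By Lemma \ref{isomorphisms}, they become isomorphic
over $R[t^{\pm1}][1/\delta]$ for some $\delta$ as in Lemma
\ref{wiener-hopf}. This ring is $R[t][1/FG]$. As $F$ and $G$ generate the
unit ideal, we can glue $Q[t][1/F]$ and $P[t][1/G]$ into a projective
$R[t]$-module $N$. By Theorem \ref{horrocks}, $N\cong Q[t]$, so that
$N/tN\cong Q$. On the other hand $G(0)$ is a unit because $F(0)=0$, so that
$N/tN\cong P$.
\end{proof}

\subsection{Reduction to radius one}
For a Banach ring $A$, variables $X=(X_1,\dots,X_n)$ and $0<\rho<1$, put
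$$W_\rho(A)=A\{X\}\{t^{\pm1}\}_\rho.$$

\begin{corollary}
\label{reduction}
Suppose that there are numbers $\rho<1$ arbitrarily close to $1$ for which all
projective $W_\rho(A)$-modules are extended from $A$. Then for every
$r\in\R_{>0}^n$, all projective $A\{r^{-1}T\}$-modules are extended from $A$.
\end{corollary}
\begin{proof}
By Lemma \ref{idempotents}, a given module $P$ is extended from
$A\{s^{-1}T\}$ for some $s>r$. Choose $\rho$ as in the statement with
$\rho\geq\max r_i/s_i$. Each interval $[r_i,s_i]$ then contains a power
$\rho^{k_i}$ with $k_i\in\Z$, so that we may suppose that $r_i=\rho^{k_i}$.
The substitution $T_i=t^{k_i}X_i$ is a bijection on monomials that preserves
their norms. It thus gives an isomorphism of $A$-algebras
$$A\{r^{-1}T\}\{t^{\pm1}\}_\rho\cong W_\rho(A).$$
Over this ring, $P$ becomes isomorphic to the extension of a projective
$A$-module $Q$. Theorem \ref{circle} gives
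$P\cong Q\otimes_AA\{r^{-1}T\}$.
\end{proof}

\section{Local base rings}
\label{sec-local}

\subsection{Valued fields}
L\"utkebohmert's theorem (\cite{Lut}, see also \cite[\S6]{Kedlaya}) says that
projective modules over the Tate algebra $k\langle X_1,\dots,X_n\rangle$ are
free when $k$ is complete for a non-trivial non-archimedean absolute value.

\begin{proposition}
\label{fields}
If $k$ is a complete valued field, all projective $k\{r^{-1}T\}$-modules are
free.
\end{proposition}
\begin{proof}
Suppose first that $k$ is archimedean, so that it is $\R$ or $\C$. If $e(T)$
is an idempotent matrix, then $\lambda\mapsto e(\lambda T)$, for
$\lambda\in[0,1]$, is a continuous path of idempotents. By Lemma
\ref{idempotents}, $e$ is conjugate to $e(0)$.

Suppose now that $k$ is non-archimedean and that $|k^\times|$ is dense in
$\R_{>0}$. By Lemma \ref{idempotents} we may enlarge the radii so that they lie
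in $|k^\times|$, and then rescale them to $1$. We conclude by L\"utkebohmert's
theorem and Lemma \ref{sum-max}.

In the remaining case $|k^\times|$ is countable. There are then numbers
$\rho<1$ arbitrarily close to $1$ with $\rho^j\notin|k^\times|$ for all
$j\geq1$. For such a $\rho$, the completion $k_\rho$ of $k[t^{\pm1}]$ for the
norm $\max|a_j|\rho^j$ is a non-trivially valued field, because every non-zero
series has a unique dominant term. The completion of $W_\rho(k)$ for the
maximum norm is $k_\rho\langle X\rangle$. By L\"utkebohmert's theorem and Lemma
\ref{sum-max}, projective $W_\rho(k)$-modules are free, and Corollary
\ref{reduction} applies.
\end{proof}

\subsection{Tate algebras with Dedekind reduction}
We also need a version of L\"utkebohmert's theorem in which the residue field
is replaced by a Dedekind domain. The way to find a monic polynomial over such
a ring is due to Suslin.

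\begin{lemma}
\label{monic}
Let $D$ be a Dedekind domain and $\overline M$ a finitely generated
torsion-free $D[X]$-module. There are a projective $D$-module $\overline Q$
and an injective map $\overline Q[X]\to\overline M$ whose cokernel is killed
by a polynomial with lexicographic leading coefficient $1$.
\end{lemma}
\begin{proof}
Let $S$ be the multiplicative set of these polynomials. If $E$ is a noetherian
ring and $I\subset E[Y]$ is an ideal, the ideal of leading coefficients of $I$
has height at least that of $I$, the unit ideal having infinite height
\cite[Chap.~III, \S3]{Lam}. Applying this $n$ times, we see that every prime
of $D[X]$ of height $\geq2$ meets $S$. The normal noetherian domain
$D'=S^{-1}D[X]$ is therefore a Dedekind domain.

The map $\Cl(D)=\Cl(D[X])\to\Cl(D')$ is surjective, and $S^{-1}\overline M$ is
a direct sum of ideals of $D'$. Hence there is an isomorphism
$\overline Q\otimes_DD'\to S^{-1}\overline M$ with $\overline Q$ projective
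over $D$. Multiplying it by a suitable element of $S$ gives the required map.
\end{proof}

\begin{proposition}
\label{dedekind}
Let $\Lambda$ be a ring that is separated and complete with respect to a
non-zero-divisor $t$, and suppose that $D=\Lambda/t\Lambda$ is a Dedekind
domain. Let $B=\Lambda\langle X\rangle$ be the $t$-adic completion of
$\Lambda[X]$. Then every projective $B[1/t]$-module is extended from
$\Lambda$.
\end{proposition}
\begin{proof}
The ring $B$ is a noetherian domain, since its associated graded ring
$D[X][t]$ is one. Let $P$ be a direct summand of $B[1/t]^m$ and put
$M=P\cap B^m$. Then $M$ is finitely generated, $M[1/t]=P$, and
$\overline M=M/tM$ injects in $D[X]^m$. Lemma \ref{monic} gives an injection
$\overline\varphi:\overline Q[X]\to\overline M$ and a polynomial $f$ that
kills its cokernel. Lift $\overline Q$ to a projective $\Lambda$-module $Q$,
and $\overline\varphi$ to a map
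$$\varphi:Q\otimes_\Lambda B\to M.$$
Since $\overline\varphi$ is injective and $M$ has no $t$-torsion, the kernel
of $\varphi$ is divisible by $t$, hence zero. Let $H$ be the cokernel. It is
$t$-adically separated, and $f$ kills $H/tH$. If $n=0$, then $f=1$ and $H=0$,
which finishes the proof.

Suppose that $n\geq1$. For $c$ large, the $\Lambda$-automorphism of $B$ given
by $X_i\mapsto X_i+X_n^{c^{n-i}}$ for $i<n$ and $X_n\mapsto X_n$ makes $f$
monic in $X_n$. We may thus suppose that $H/tH$ is finite over
$D[X_1,\dots,X_{n-1}]$. By completeness, $H$ is finite over
$B'=\Lambda\langle X_1,\dots,X_{n-1}\rangle$. The Cayley--Hamilton theorem
gives a monic $F\in B'[X_n]$ with $FH=0$.

Put $E=B'[1/t]$. The ring $B$ is the completion of the noetherian ring
$B'[X_n]$, and $B'[X_n]/(F)$ is already complete. Hence the morphism
$$E[X_n]\to B[1/t]$$
is flat and is an isomorphism modulo $F$. Let $L=Q\otimes_\Lambda E[X_n]$ and
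$L'=Q\otimes_\Lambda B[1/t]$, so that $L/FL=L'/FL'$. The module
$P'=\varphi^{-1}(FP)\subset L'$ is isomorphic to $P$ and contains $FL'$. Let
$N$ be its inverse image in $L$. Then $N$ is finitely generated and
$L/N=L'/P'$ is killed by $F$. Using flatness, we get
$$N[1/F]=L[1/F]\quad\text{and}\quad N\otimes_{E[X_n]}B[1/t]=P'.$$
The morphism $E[X_n]\to E[X_n][1/F]\times B[1/t]$ is faithfully flat, so that
$N$ is projective. Theorem \ref{horrocks} gives $N\cong L$, and therefore
$P\cong L'$.
\end{proof}

\begin{corollary}
\label{dvr}
If $A$ is a complete discrete valuation ring, all projective
$A\{r^{-1}T\}$-modules are free.
\end{corollary}
\begin{proof}
Let $\varpi$ be a uniformizer and $\kappa$ the residue field. Take
$\rho=|\varpi|^{1/N}$ with $N\geq1$, and let $\Lambda$ be the unit ball in the
completion of $A[t^{\pm1}]$ for the norm $\max|a_j|\rho^j$. The non-zero
values of this norm are the powers of $\rho$. Hence $\Lambda$ is $t$-adically
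separated and complete, and $\Lambda/t\Lambda=\kappa[u]$, where $u$ is the
class of $\varpi t^{-N}$. In particular projective $\Lambda$-modules are free.
The completion of $W_\rho(A)$ for the maximum norm is
$\Lambda\langle X\rangle[1/t]$. We conclude by Proposition \ref{dedekind},
Lemma \ref{sum-max} and Corollary \ref{reduction}.
\end{proof}

\section{Global base rings}
\label{sec-global}
Let $A$ be a global base ring. Section \ref{sec-local} provides a formal
trivialization with coefficients in $A$, and a convergent one over each
$K_v$. We have to find a single trivialization with both properties.

\subsection{Series supported in a cone}
\begin{definition}
A \emph{cone} is a submonoid $\Gamma\subset\N^n\times\N$ that is contained in
$$\Gamma_d=\{(\alpha,j)\mid \alpha_1+\cdots+\alpha_n\leq dj\}$$
for some $d$. For a ring $E$, we denote by $E[[\Gamma]]$ the ring of formal
series $\sum_{(\alpha,j)\in\Gamma}a_{\alpha,j}X^\alpha t^j$, and by
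$U(E,\Gamma)$ the group of $m\times m$ matrices over $E[[\Gamma]]$ with
constant term $1$.
\end{definition}

A cone has only polynomially many elements of each degree $j$, so that
\begin{equation}
\label{growth}
\sum_{(\alpha,j)\in\Gamma}\rho^j\leq\sum_{j\geq0}(dj+1)^n\rho^j<\infty
\qquad\text{for all }\rho<1.
\end{equation}
A series supported in a cone thus converges as soon as its coefficients are
bounded. This leaves room for a bounded error in each coefficient.

\subsection{Rounding}
The next lemma is an arithmetic form of Cartan's lemma on holomorphic
matrices. The idea of proving such factorizations by rounding the
coefficients one after the other is due to Harbater
\cite{Harbater1,Harbater3}; see also \cite{Poineau1}.

\begin{lemma}
\label{rounding}
Let $\Gamma$ be a cone and $e_0\in M_m(A)$ an integral idempotent. For each
$v\in\Sigma$, let $c_v\in U(K_v,\Gamma)$ commute with $e_0$. There are
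$c\in U(A,\Gamma)$ and $k_v\in U(K_v,\Gamma)$, all commuting with $e_0$, such
that for every $v$:
\begin{enumerate}
\item $c_vk_v=c$,
\item $k_v\in\GL_m(K_v\{X,\rho^{-1}t\})$ for all $\rho<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Sigma$ is empty, take $c=1$. Otherwise, let
$$\pi(x)=e_0xe_0+(1-e_0)x(1-e_0)$$
be the projection on the matrices that commute with $e_0$. We construct
matrices $k_{v,j}\in U(K_v,\Gamma)$ for $j\geq1$, commuting with $e_0$ and
congruent to $1$ modulo $t^j$, such that $c_vk_{v,1}\cdots k_{v,j}$ is
congruent modulo $t^{j+1}$ to a matrix over $A$ that does not depend on $v$.

Suppose that this is done up to $j-1$. The coefficient of $t^j$ in
$c_vk_{v,1}\cdots k_{v,j-1}$ is a finite sum $\sum x_{v,\alpha}X^\alpha$ over
the $\alpha$ with $(\alpha,j)\in\Gamma$, and $\pi(x_{v,\alpha})=x_{v,\alpha}$.
Apply (G1) to each entry of the family $(x_{v,\alpha})_v$ to get a matrix
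$a_\alpha\in M_m(A)$, and put
$$
b_{v,j}=t^j\sum_\alpha\pi(a_\alpha-x_{v,\alpha})X^\alpha,\qquad
k_{v,j}=\begin{cases}
\exp(b_{v,j})&\text{if $v$ is archimedean,}\\
1+b_{v,j}&\text{otherwise.}
\end{cases}
$$
Multiplication by $k_{v,j}$ does not change the terms of degree $<j$ in $t$,
and replaces the coefficient of $t^j$ by $\sum\pi(a_\alpha)X^\alpha$. This
completes the induction. The products $k_v=k_{v,1}k_{v,2}\cdots$ converge
$t$-adically and have the first property.

Fix $\rho<1$. If $v$ is non-archimedean, the $b_{v,j}$ have their coefficients
in the valuation ring $\Oc_v$ of $K_v$, because $e_0$ is integral. Hence $k_v$
and its inverse belong to $U(\Oc_v,\Gamma)$, and they converge by
\eqref{growth}.

If $v$ is archimedean, the matrices $\pi(a_\alpha-x_{v,\alpha})$ are bounded
independently of $\alpha$ and $j$. By \eqref{growth},
$\sum_j\|b_{v,j}\|<\infty$ in $M_m(K_v\{X,\rho^{-1}t\})$. Every factor
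$\exp(b_{v,j})$ is invertible in this algebra, and
$\|\exp(\pm b)-1\|\leq2\|b\|$ when $\|b\|\leq1/2$. The partial products and
their inverses therefore converge in norm.
\end{proof}

\begin{remark}
The first corrections $b_{v,j}$ need not be small. At an archimedean place
this does no harm, because an exponential is always invertible. This is why
(G1) allows an arbitrary constant at these places only.
\end{remark}

\subsection{Projective modules over a global base}
\begin{theorem}
\label{global}
If $A$ is a global base ring, all projective $A\{r^{-1}T\}$-modules are
extended from $A$.
\end{theorem}
\begin{proof}
Fix $\rho<1$ and put
$$W=W_\rho(A),\qquad W_+=A\{X,\rho^{-1}t\},\qquad W_v=K_v\{X,\rho^{-1}t\}.$$
By Corollary \ref{reduction}, it is enough to show that a projective
$W$-module $P$ is extended from $A$.

\emph{Extension to $t=0$.} Non-zero elements of $A$ have norm $\geq1$. For
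each $J$, an element of $W$ thus has only finitely many terms of degree
$\leq J$ in $t$. It follows that $W=W_+[1/t]$ and that the $t$-adic completion
of $W_+$ is $B=A[X][[t]]$. Projective $A[[t]]$-modules are extended from $A$,
so Proposition \ref{dedekind}, with $\Lambda=A[[t]]$, gives a projective
$A$-module $Q$ and an isomorphism
$$P\otimes_WB[1/t]\cong Q\otimes_AB[1/t].$$
The theorem of Beauville and Laszlo \cite{BL} says that for any ring $E$ and
any non-zero-divisor $t\in E$, a projective $E[1/t]$-module and a projective
module over the $t$-adic completion $\hat E$ that are isomorphic over
$\hat E[1/t]$ come from one projective $E$-module. We obtain a projective
$W_+$-module $P_+$ with $P_+[1/t]\cong P$ and $P_+/tP_+\cong Q[X]$. It remains
to prove that $P_+\cong Q\otimes_AW_+$.

\emph{Choice of an idempotent.} Let $P_+$ be the image of an idempotent $e$
over $W_+$, with reduction $\bar e$ over $A[X]$. By (G2), $Q$ is the image of
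an integral idempotent $q$. There are matrices $a=qa\bar e$ and $b=\bar ebq$
over $A[X]$ with $ba=\bar e$ and $ab=q$. The matrix
$$\begin{pmatrix}1-\bar e&b\\a&1-q\end{pmatrix}$$
has entries in $A[X]\subset W_+$, has square $1$, and conjugates
$\bar e\oplus0$ to $0\oplus q$. Replacing $e$ by the corresponding conjugate
of $e\oplus0$, we may suppose that $e\in M_m(W_+)$ reduces modulo $t$ to a
constant integral idempotent $e_0$ with image $Q$.

Let $x$ be the truncation of $e$ at a high order in $t$. It is a polynomial
matrix that is constant modulo $t$, so it is supported in $\Gamma_d$ for some
$d$. The idempotent $\tilde x$ of Lemma \ref{idempotents} is conjugate to $e$.
It is also supported in $\Gamma_d$, and its constant term is $e_0$. We replace
$e$ by $\tilde x$.

\emph{Trivialization at each place.} Let $v\in\Sigma$. By Proposition
\ref{fields}, the images of $e$ and $1-e$ over $W_v$ are free. Their ranks are
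those of $e_0$ and $1-e_0$, so there is $g\in\GL_m(W_v)$ with $ge_0=eg$. The
matrix $g|_{t=0}$ commutes with $e_0$. Multiplying $g$ on the right by its
inverse, we may suppose that $g\equiv1$ modulo $t$. Approximate $g$ by a
polynomial matrix $p$ with $p\equiv1$ modulo $t$, and put
$$g_v=epe_0+(1-e)p(1-e_0).$$
Then $g_ve_0=eg_v$. The same formula with $g$ in place of $p$ gives $g$, so
that $g_v\in\GL_m(W_v)$ if $p$ is close enough to $g$. As $\Sigma$ is finite,
we can enlarge $d$ so that $g_v\in U(K_v,\Gamma)$ for all $v$, with
$\Gamma=\Gamma_d$.

\emph{Global trivialization.} The matrix $w=ee_0+(1-e)(1-e_0)$ belongs to
$U(A,\Gamma)$ and satisfies $we_0=ew$. Hence $c_v=w^{-1}g_v$ belongs to
$U(K_v,\Gamma)$ and commutes with $e_0$. Let $c$ and $k_v$ be given by Lemma
\ref{rounding}, and put $h=wc\in U(A,\Gamma)$. Then
$$he_0=eh\qquad\text{and}\qquad h=g_vk_v\in\GL_m(W_v)\text{ for all }v.$$
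The entries of $h$ and $h^{-1}$ are thus in $A[[\Gamma]]$ and in every $W_v$.
Since $\|a\|\leq1+\sum_v|a|_v$ for $a\in A$, inequality \eqref{growth} shows
that they are in $W_+$. So $e$ is conjugate to $e_0$ over $W_+$, and
$P_+\cong Q\otimes_AW_+$.
\end{proof}

Proposition \ref{fields}, Corollary \ref{dvr} and Theorem \ref{global} prove
the Main Theorem.

\section{Applications and a counterexample}
\label{sec-applications}

\subsection{Closed polydiscs over $\Z$}
We begin with a statement that involves only complex numbers.

\begin{corollary}
Suppose that all $r_i<1$. Let $f_1,\dots,f_m\in\Z\{r^{-1}T\}$ have no common
zero in the closed complex polydisc of polyradius $r$, and suppose that their
constant terms generate $\Z$. Then $(f_1,\dots,f_m)$ is the first row of a
matrix in $\GL_m(\Z\{r^{-1}T\})$.
\end{corollary}
\begin{proof}
If the $f_i$ lie in a maximal ideal, they are all killed by a bounded
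multiplicative seminorm $|.|$ \cite[Theorem 1.2.1]{Berkovich}. Some integral
combination of them is $1+g$, where $g$ has no constant term. If $|.|$ is
non-archimedean, then $|g|\leq\max r_i<1$, which contradicts $|1+g|=0$. If it
is archimedean, Ostrowski's theorem shows that it is
$f\mapsto|f(z)|^\varepsilon$ with $0<\varepsilon\leq1$ and
$|z_i|\leq r_i^{1/\varepsilon}\leq r_i$, which is excluded too. The row is thus
unimodular. Its kernel is free by the Main Theorem, so it can be completed.
\end{proof}

Let $\overline D(r)$ be the closed polydisc $\{|T_i|\leq r_i\}$ in Berkovich's
affine space over $\Z$, with the restriction $\Oc$ of the structure sheaf. We
use the following results.
\begin{itemize}
\item The sheaf $\Oc$ is coherent, its stalks are regular noetherian local
rings, and its ring of global sections is $\Z\{r^{-1}T\}^\dagger$
\cite{Poineau2,LP}.
\item Coherent sheaves on $\overline D(r)$ are generated by their global
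sections and have no higher cohomology. These are Theorems A and B of
\cite{LP}.
\item If all $r_i<1$, the ring $\Z\{r^{-1}T\}^\dagger$ is noetherian
\cite{LP}.
\end{itemize}

\begin{corollary}
For every $r\in\R_{>0}^n$, all vector bundles on $\overline D(r)$ are trivial.
In particular, every Cartier divisor on $\overline D(r)$ is principal.
\end{corollary}
\begin{proof}
By Theorem A and compactness, a vector bundle is a quotient of some $\Oc^m$.
By Theorem B the quotient map splits. The bundle is thus the image of an
idempotent matrix over $\Z\{r^{-1}T\}^\dagger$, and the Main Theorem applies.
\end{proof}

\begin{corollary}
Suppose that all $r_i<1$. The ring $\Z\{r^{-1}T\}^\dagger$ of series in
$\Z[[T_1,\dots,T_n]]$ that converge near the closed complex polydisc of
polyradius $r$ is a regular unique factorization domain.
\end{corollary}
\begin{proof}
Call this noetherian domain $R$, and let $\mathfrak m$ be a maximal ideal. By
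Theorem B, a finite set of generators of $\mathfrak m$ has a common zero
$x\in\overline D(r)$. Theorem A, applied to the sheaf of relations between
finitely many elements of $R$, shows that $\Oc_x$ is flat over $R$. The
morphism $R_{\mathfrak m}\to\Oc_x$ is thus flat and local, and $R_{\mathfrak m}$
is regular because $\Oc_x$ is. Every prime of height one in $R$ is therefore
invertible, hence principal by the Main Theorem.
\end{proof}

\subsection{Open polydiscs}
The matrices $k_v$ of Lemma \ref{rounding} do not depend on $\rho$. This lets
us reach the open unit polydisc.

\begin{proposition}
Let $A$ be the ring of integers of a number field, and suppose that all
$r_i\leq1$. Every projective module over $\bigcap_{s<r}A\{s^{-1}T\}$ is
extended from $A$.
\end{proposition}
\begin{proof}
Let $e$ be an idempotent matrix over this ring and put
$e_\lambda(T)=e(\lambda T)$ for $\lambda\in[0,1]$. For $v\in\Sigma$ and $s<r$,
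this is a $C^1$ path in the real Banach algebra $M_m(K_v\{s^{-1}T\})$. The
solution of the parallel transport equation
$$g'(\lambda)=(e_\lambda'e_\lambda-e_\lambda e_\lambda')\,g(\lambda),
\qquad g(0)=1,$$
is invertible, has constant term $1$ and satisfies
$g(\lambda)e_0=e_\lambda g(\lambda)$. By uniqueness it does not depend on $s$.
Put $g_v=g(1)$.

The substitution $T_i=tX_i$ identifies power series in $T$ with series
supported in the cone $\{(\alpha,j)\mid\alpha_1+\cdots+\alpha_n=j\}$. As in the
last step of the proof of Theorem \ref{global}, Lemma \ref{rounding} gives
$h\in\GL_m(A[[T]])$ with $he_0=eh$ and $h=g_vk_v$, where $k_v$ is invertible
over $K_v\{s^{-1}T\}$ whenever all $s_i<1$. Hence $h\in\GL_m(A\{s^{-1}T\})$
for all $s<r$.
\end{proof}

\subsection{Function fields}
The ring of integers of a function field is also a cocompact lattice in its
completion at infinity, so one might expect the Main Theorem to hold for it.
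It does for $\F_q[x]$, which is a global base ring. It fails in genus one, and
this shows that the bound $1$ in (G1) cannot be replaced by an arbitrary
constant.

\begin{proposition}
Let $q$ be a prime power prime to $6$. Give the ring
$A=\F_q[x,y]/(y^2-x^3-1)$ the norm
$|a|_\infty=q^{-\mathrm{ord}_\infty(a)}$. For $1/q\leq\rho<1$, there is an
invertible module over the ring $R=A\{\rho^{-1}T\}$ in one variable that is
not extended from $A$.
\end{proposition}
\begin{proof}
Let $K$ be the fraction field of $A$, which is the function field of an
elliptic curve, and let $K_\infty$ be its completion. The ring $R$ contains
$\F_q[[T]]$, hence the series $\eta=(1+T^3)^{1/2}$ with constant term $1$. The
ideal $I=(x-T,y-\eta)$ of $A\otimes_{\F_q}\F_q[[T]]$ defines a section of a
smooth relative curve, so it is invertible. At $T=0$ it gives the ideal $I_0$
of the point $p=(0,1)$. If $I\otimes R$ were extended from $A$, there would be
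an isomorphism $I_0\otimes_AR\to I\otimes R$.

Both $x$ and $x-T$ are units in $K_\infty\{\rho^{-1}T\}$. Over this ring the
two ideals become the unit ideal, and the isomorphism is the multiplication by
a unit $f=f_0+f_1T+\cdots$. In particular $|f_1|_\infty\rho<|f_0|_\infty$.

Now reduce the isomorphism modulo $T^2$, using $R/T^2R=A[T]/(T^2)$. We find
that $f_0\in A^\times=\F_q^\times$, that $f_1\in K$, and that $f_0+f_1T$ maps
the ideal generated by $I_0$ onto that generated by $I$. We may suppose that
$f_0=1$. These two ideals are generated by $x$ and $x-T$ near $p$, and are
trivial elsewhere. Hence $f_1+1/x$ is regular at $p$, and $f_1$ is regular at
all other finite points. It is regular at infinity too, since
$|f_1|_\infty<1/\rho\leq q$. So $f_1$ has exactly one pole, which is simple.
No such function exists on a curve of genus one.
\end{proof}

\begin{remark}
The ring in this example satisfies neither (G1) nor (G2) as stated. What it
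shows is that being a cocompact lattice, which is all that we used of
$\Oc_K$, is not enough when the place at infinity is non-archimedean.
\end{remark}

\begin{thebibliography}{Har84b}

\bibitem[BL95]{BL}
A.~Beauville and Y.~Laszlo.
Un lemme de descente.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995), 335--340.

\bibitem[Ber90]{Berkovich}
V.~G. Berkovich.
\emph{Spectral theory and analytic geometry over non-Archimedean fields}.
Mathematical Surveys and Monographs 33, Amer. Math. Soc., 1990.

\bibitem[Gra58]{Grauert}
H.~Grauert.
Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen.
\emph{Math. Ann.} 135 (1958), 263--273.

\bibitem[Har84a]{Harbater1}
D.~Harbater.
Convergent arithmetic power series.
\emph{Amer. J. Math.} 106 (1984), 801--846.

\bibitem[Har84b]{Harbater2}
D.~Harbater.
Algebraic rings of arithmetic power series.
\emph{J. Algebra} 91 (1984), 294--319.

\bibitem[Har88]{Harbater3}
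D.~Harbater.
Galois covers of an arithmetic surface.
\emph{Amer. J. Math.} 110 (1988), 849--885.

\bibitem[Ked04]{Kedlaya}
K.~S. Kedlaya.
Full faithfulness for overconvergent $F$-isocrystals.
In \emph{Geometric aspects of Dwork theory}, de Gruyter, 2004.
arXiv:math/0110125.

\bibitem[KST16]{KST}
M.~Kerz, S.~Saito and G.~Tamme.
Towards a non-archimedean analytic analog of the Bass--Quillen conjecture.
arXiv:1608.00703.

\bibitem[Lam06]{Lam}
T.~Y. Lam.
\emph{Serre's problem on projective modules}.
Springer Monographs in Mathematics, Springer, 2006.

\bibitem[LP24]{LP}
T.~Lemanissier and J.~Poineau.
\emph{Espaces de Berkovich globaux: cat\'egorie, topologie, cohomologie}.
Progress in Mathematics, Birkh\"auser, 2024. arXiv:2010.08858.

\bibitem[L\"ut77]{Lut}
W.~L\"utkebohmert.
Vektorraumb\"undel \"uber nichtarchimedischen holomorphen R\"aumen.
\emph{Math. Z.} 152 (1977), 127--143.

\bibitem[Poi10]{Poineau1}
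J.~Poineau.
\emph{La droite de Berkovich sur $\mathbf Z$}.
Ast\'erisque 334, 2010.

\bibitem[Poi13]{Poineau2}
J.~Poineau.
Espaces de Berkovich sur $\mathbf Z$: \'etude locale.
\emph{Invent. Math.} 194 (2013), 535--590.

\bibitem[Qui76]{Quillen}
D.~Quillen.
Projective modules over polynomial rings.
\emph{Invent. Math.} 36 (1976), 167--171.

\bibitem[Ser55]{Serre}
J.-P. Serre.
Faisceaux alg\'ebriques coh\'erents.
\emph{Ann. of Math.} 61 (1955), 197--278.

\bibitem[Sus76]{Suslin}
A.~A. Suslin.
Projective modules over polynomial rings are free.
\emph{Dokl. Akad. Nauk SSSR} 229 (1976), 1063--1066.

\bibitem[Wan25]{Wang}
P.~Wang.
On generalized Fuchs theorem over relative $p$-adic polyannuli.
arXiv:2502.05528.

\end{thebibliography}

\end{document}
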